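\documentclass[a4paper,10pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\mx}{\mathfrak{m}}
\newcommand{\ra}{\rightarrow}
\newcommand{\hn}{\widehat{\nabla}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\vv}{\mathcal{V}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\half}{\tfrac12}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{Non-massive Frobenius manifolds for functions on\\
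Gorenstein curves and complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f$ be a function with an isolated singularity on a singular germ $X$. If $X$ is any
reduced Gorenstein curve, we show that the base of the miniversal unfolding of $f$ is a
conformal, nowhere semisimple Frobenius manifold, and we compute its spectrum. If $X$ is a
complete intersection of dimension $n\geq2$, the base has a Frobenius metric if and only if
$f^{-1}(0)$ is a hypersurface singularity. The metric can then be chosen conformal if
$n\leq3$ or if $(X,f)$ is quasi-homogeneous. For every $n\geq4$ we give an example with no
homogeneous primitive form.
\end{abstract}

\section{Introduction}

The primitive forms of K.~Saito \cite{KSai83}, whose existence was established by M.~Saito
\cite{MSai89}, turn the base of the miniversal unfolding of an isolated critical point into
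a Frobenius manifold in the sense of B.~Dubrovin \cite{Dub96}. There are analogous
constructions for functions on smooth affine varieties \cite{DouSab03} and on smooth curves
\cite{Dub96,Mil17}. All these manifolds are massive, that is, generically semisimple. When
the function lives on a singular space which is kept fixed, the singular point remains a
multiple critical point of every unfolding, and the multiplication is nowhere semisimple.

This situation was studied by I.~de~Gregorio \cite{deGre06} for a quasi-homogeneous
function on a quasi-homogeneous plane curve. He computes the spectrum in a homogeneous
basis, applies \cite{DouSab03} on the Milnor fibres and passes to the limit. Related limits
were later considered by A.~Douai \cite{Dou08}, and for linear functions on linear free
divisors in \cite{GMS09,Sev11}. L.~David and C.~Hertling \cite{DavHer14} construct Frobenius
metrics on regular $F$-manifolds, which in our setting means that $f$ generates its Jacobian
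algebra.

A Frobenius metric can exist only if the Jacobian algebra is Gorenstein. We show that for
curves and complete intersections this is the only obstruction, and we find the dimensions
in which a homogeneous primitive form always exists. Let $f$ have an isolated singularity on
a singular germ $X$.
\begin{enumerate}
\item If $X$ is a reduced Gorenstein curve, the base $B$ of the miniversal unfolding of $f$
is a conformal Frobenius manifold, with an explicit spectrum (Theorem~\ref{thm:curves}). The
curve need not be plane, quasi-homogeneous or smoothable.
\item If $X$ is a complete intersection of dimension $n\geq2$, then $B$ has a Frobenius
metric if and only if $f^{-1}(0)$ is a hypersurface singularity. In that case it has a
conformal one if $n\leq3$, or if $(X,f)$ is quasi-homogeneous (Theorem~\ref{thm:icis}).
\item For each $n\geq4$ there is a linear function on an $n$-dimensional hypersurface whose
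Gauss-Manin system has no homogeneous primitive form (Theorem~\ref{thm:example}).
\end{enumerate}
The structures in 1 and 2 extend holomorphically along any deformation of $X$ over a smooth
base. Already for the cusp, the primitive form is not the constant Gorenstein generator used
in the residue formula of \cite{deGre06} (Remark~\ref{rem:cusp}). We do not know whether the
examples in 3 carry a conformal metric unrelated to their Gauss-Manin system.

The method is to encode $f$ in two mutually dual lattices with a connection on the target of
$f$. We extend them to $\pp^1$ and obtain a good basis from Serre duality. For a Morse
function on a smooth curve this is close to T.~Milanov's construction on Hurwitz spaces
\cite{Mil17}. In dimensions two and three we also borrow J.~Scherk's globalisation
\cite{Sch80} and M.~Saito's use of the Deligne splitting \cite{MSai89}.

\section{Preliminaries}\label{sec:prelim}

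Let $B$ be a manifold with a commutative and associative multiplication $\star$ on its
tangent sheaf, with unit $e$. A \emph{Frobenius metric} is a flat, non-degenerate, symmetric
bilinear form $\eta$ such that $e$ is flat and the tensor $\eta(\xi\star\xi',\xi'')$ is, in
flat coordinates, the third derivative of a function. It is \emph{conformal} for a vector
field $E$ if $\Lie_E(\star)=\star$ and $\Lie_E\eta$ is a constant multiple of $\eta$. We need
the usual construction of such metrics (\cite{Sab98}, \cite{HerMan04}) with parameters.

Let $B=(\cc^\mu,0)$ have coordinates $u_i$, let $T$ be a germ of manifold, and write $s=(u,t)$
for a point of $\Sigma=B\times T$. Let $G$ be a free $\oo_{\cc\times\Sigma,0}$-module of rank
$\mu$, where $\theta$ is the coordinate on $\cc$. Assume that $G[\theta^{-1}]$ has a flat
connection $\hn$ in the directions $\theta,u$, and that $-\theta\hn_{u_i}$ and
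$\theta^2\hn_\theta$ preserve $G$. They induce commuting endomorphisms $h_i$ and $A_0$ of
$G/\theta G$. Assume also given an $\oo_\Sigma$-bilinear pairing
$S:G\times G\ra\oo_{\cc\times\Sigma,0}$, non-degenerate modulo $\theta$, such that
\begin{align}\label{eq:S}
\begin{split}
&S(\theta a,b)=\theta S(a,b),\qquad S(b,a)(\theta)=S(a,b)(-\theta),\\
&\partial_{u_i}S(a,b)=S(\hn_{u_i}a,b)+S(a,\hn_{u_i}b),\\
&(\theta\partial_\theta+1)S(a,b)=S(\theta\hn_\theta a,b)+S(a,\theta\hn_\theta b).
\end{split}
\end{align}
Call $\zeta\in G/\theta G$ a \emph{generator} if $h_1\zeta,\dots,h_\mu\zeta$ is a basis, and
suppose that one exists. The rules $h_{\xi\star_t\xi'}=h_\xi h_{\xi'}$ and $h_{E_t}=A_0$ then
define a multiplication $\star_t$ and a vector field $E_t$ on $B\times\{t\}$. A basis of
$G|_{u=0}$ is \emph{good} if the matrix of $S$ does not depend on $\theta$ and that of
$\theta^2\hn_\theta$ is $A_0(t)+\theta A_\infty(t)$. In that case $A_\infty+A_\infty^*=1$ by
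\eqref{eq:S}.

\begin{proposition}\label{prop:frob}
\begin{enumerate}
\item There is a generator $\zeta$ such that
$\eta_t(\partial_{u_i},\partial_{u_j})=S(h_i\zeta,h_j\zeta)|_{\theta=0}$ is a Frobenius
metric for $\star_t$, for all $t$.
\item Suppose that $G|_{u=0}$ has a good basis, and that $A_\infty\zeta_0=\lambda\zeta_0$ for
some generator $\zeta_0$ over $u=0$ and some $\lambda\in\cc$. Then $\zeta$ can be chosen so
that $\eta_t$ is conformal for $E_t$. Moreover $\Lie_{E_t}\eta_t=(1+2\lambda)\eta_t$, and the
covariant derivative of $E_t$ is conjugate to $1+\lambda-A_\infty(t)$.
\end{enumerate}
\end{proposition}
In the second case we call $\zeta$ a \emph{homogeneous primitive form}.
\begin{proof}
Take a basis of $G|_{u=0}$ which is orthonormal modulo $\theta$. Its Gram matrix satisfies
${}^tS(\theta)=S(-\theta)$, so after the base change $S(-\theta)^{-1/2}$ it does not depend
on $\theta$. In case 2 take the good basis instead. Extend it to a basis $\epsilon'$ of $G$.
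Near a small circle $|\theta|=\rho$, extend it also by parallel transport along $B$ to a frame
$\epsilon''$. The two agree for $u=0$. Birkhoff factorisation with parameters therefore gives
$\epsilon:=\epsilon'\Theta_+=\epsilon''\Theta_-$, where $\Theta_+$ and $\Theta_-$ are
holomorphic and invertible inside and outside the circle respectively, and
$\Theta_-(\infty)=1$.

In the basis $\epsilon$, the matrix of $\hn_{u_i}$ has a simple pole at $0$ and vanishes at
$\infty$, so it is $-h_i/\theta$. The Gram matrix is holomorphic on $\pp^1$, so it equals its
value at $\infty$, which depends on $t$ only. In case 2 the matrix of $\theta\hn_\theta$ is
likewise $A_0(u,t)/\theta+A_\infty(t)$. Flatness gives
\[
\partial_{u_i}h_j=\partial_{u_j}h_i,\qquad\text{and in case 2}\qquad
\partial_{u_i}A_0=h_i+[h_i,A_\infty].
\]
Extend a generator $\zeta_0$ to $\zeta$ with coefficients independent of $u$. By the first
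identity, the isomorphism $\partial_{u_i}\mapsto h_i\zeta$ carries the trivial connection to a
torsion-free flat connection on $B$. The metric and the unit are parallel for it, and the
derivative of $\star_t$ is totally symmetric. This proves 1. By the second identity,
$\partial_{u_i}(A_0\zeta)=(1+\lambda-A_\infty)h_i\zeta$. This gives the derivative of $E_t$
and hence $\Lie_{E_t}\eta_t$, and the second identity then reads
$\Lie_{E_t}(\star_t)=\star_t$.
\end{proof}

\section{Functions on curves and complete intersections}

Throughout, $(X,0)$ is a \emph{singular} germ of dimension $n$, either a reduced Gorenstein
curve or an isolated complete intersection singularity. The function $f:(X,0)\ra(\cc,0)$ is a
submersion off $0$. Let $\mathcal X\ra T$ be a flat deformation of $X$, where $T$ may be a
point, and let $F$ be a function on $\mathcal X\times B$ extending $f$.

For curves, the Jacobian ideal $J_F$ is defined by $\oo\,dF=J_F\,\omega$, where $\omega$ is
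the relative dualising module over $\Sigma$. For complete intersections it is generated by
the maximal minors of the relative Jacobian matrix of $F$ and the equations of $\mathcal X$.
The algebra $\mathcal A=\oo_{\mathcal X\times B,0}/J_F$ is free over $\oo_\Sigma$ of rank
$\mu=\dim\oo_X/J_f$. We assume that $F$ is \emph{miniversal}, that is, the
$\partial F/\partial u_i$ form a basis of $\mathcal A$. The product of $\mathcal A$ and the
class of $F$ then define $\star_t$ and the Euler field $E_t$ (see \cite{deGre05,deGre06}).

\begin{proposition}\label{prop:type}
Let $n\geq2$. The algebra $\oo_X/J_f$ is Gorenstein if and only if $f^{-1}(0)$ is a
hypersurface singularity. In that case there are coordinates $(x,y_1,\dots,y_n)$ in which
$X=\{g(x,y)=0\}$ and $f=x$.
\end{proposition}
\begin{proof}
Embed $X$ minimally, in codimension $k\geq1$. The embedding codimension $c$ of $f^{-1}(0)$ is
$k+1$ if $f\in\mx^2$. Otherwise $c=k$, and we take $f$ as a coordinate. In both cases $J_f$ is
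generated by the maximal minors of a $c\times(n+c-1)$ matrix with entries in $\mx$, and has
grade $n$. Hence the Eagon-Northcott complex is a minimal free resolution of $\oo_X/J_f$ over
the Gorenstein ring $\oo_X$. The type of $\oo_X/J_f$ is the rank $\binom{n+c-2}{n-1}$ of its
last term, which is $1$ only for $c=1$.
\end{proof}
We call this the \emph{hypersurface case}. Both for curves and in the hypersurface case, the
local Jacobian algebra at the singular point of $X$ has length at least $2$ for every $u$. So
$\star_0$ is nowhere semisimple.

\begin{remark}
For an arbitrary reduced singular curve, a primitive form would have to generate the module
$\omega_X/\oo_Xdf$. This forces $X$ to be Gorenstein. Indeed, if $\widetilde X$ is the
normalisation, then $(\oo_X:\mx)=(\mx:\mx)\subset\oo_{\widetilde X}$. Residue duality gives
$df\in\omega_{\widetilde X}\subset\mx\,\omega_X$, so $\omega_X$ and $\omega_X/\oo_Xdf$ need the
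same number of generators.
\end{remark}

The following notion lets us treat both cases together. Put
$\mathcal R=\oo_{\cc\times\Sigma,0}$, where $\cc$ is now the target of $F$, with coordinate
$x$.

\begin{definition}
A \emph{self-dual pair} for $F$ consists of
\begin{enumerate}
\item a free $\mathcal R$-module $P$ of finite rank with a symmetric bilinear form
$\gen{-,-}$, whose discriminant $\Delta$ is not identically zero on $s=0$, and its dual
lattice $L\subset P[\Delta^{-1}]$, which contains $P$;
\item a flat connection $\nabla$ on $P[\Delta^{-1}]$ preserving the form, with
$\nabla_xP\subset L$;
\item commuting self-adjoint endomorphisms $h_i$ of $P$ such that the operators
$\xi_i=\nabla_{u_i}+h_i\nabla_x$ preserve $P$ and commute;
\item an $\oo_\Sigma$-linear isomorphism $L/P\simeq\mathcal A$ under which $x$ and $h_i$ act
as $F$ and $\partial F/\partial u_i$.
\end{enumerate}
\end{definition}

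\subsection{The case of curves}\label{sec:curvepair}

The map $\mathcal X\times B\ra\cc\times\Sigma$ defined by $F$ is finite and flat, and it is
\'etale over the points $(x,0)$ with $x\neq0$. Take $P=\oo_{\mathcal X\times B,0}$ with the
trace form. Let $\nabla$ be the exterior derivative and $h_i$ the multiplication by
$\partial F/\partial u_i$. Duality for finite maps gives $L\,dF=\omega$, whence
$L/P\simeq\mathcal A$. Differentials of functions lie in $\omega$, so $\nabla_xP\subset L$.
Finally $\xi_i$ is the vector field $\partial/\partial u_i$ of $\mathcal X\times B$. Thus we
have a self-dual pair.

\subsection{The hypersurface case}\label{sec:hyperpair}

We use the following form of the theorem of K.~Saito and M.~Saito (\cite{KSai83,MSai89},
\cite[Ch.~11]{Her02}). Let $\mathsf g$ be the miniversal unfolding of an isolated critical
point in $n$ variables. Its base $M$ has a conformal Frobenius metric $\eta_M$. In a flat
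frame, let $\Phi$ be the matrix $1$-form of the multiplication and $U$ the matrix of
multiplication by $\mathsf g$. Then
\begin{equation}\label{eq:saito}
d\Phi=0,\qquad dU=\Phi+[\Phi,\vv],
\end{equation}
where $\vv$ is constant, skew-adjoint and semisimple, and the eigenvalues of $\vv+n/2$ are the
spectral numbers, normalised to lie in $(0,n)$. Let $\sigma$ be the inverse of the
Gauss-Manin derivative with respect to the value of $\mathsf g$. The flat frame lifts to a
basis of the Brieskorn lattice in which the Gauss-Manin connection along $M$ and the
multiplication by $\mathsf g$ are
\begin{equation}\label{eq:saito2}
d-\Phi/\sigma\qquad\text{and}\qquad\sigma^2\partial_\sigma+U+\sigma(\vv+n/2).
\end{equation}

Take for $M$ the base attached to $g_0=g(0,\cdot)$. Extend $F$ to the ambient space and use it
as the first coordinate. Then $\mathcal X\times B$ has an equation $\tilde g(x,y,s)=0$, with
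\begin{equation}\label{eq:flow}
\partial_{u_i}\tilde g+h_i\,\partial_x\tilde g=0,
\end{equation}
where $h_i$ is the function $\partial F/\partial u_i$ written in the new coordinates. As an
unfolding of $g_0$, the function $\tilde g$ is induced by a map
$\gamma':(\cc\times\Sigma,0)\ra M$.

Later we need slightly more freedom. Let $\widetilde M$ be a germ of conformal Frobenius
manifold whose multiplication and Euler field are those of a product $M\times M''$, the Euler
field of $M''$ being invertible. Then \eqref{eq:saito} holds on $\widetilde M$. Let
$\gamma=(\gamma',\gamma'')$, where $\gamma''(x)$ is any arc in $M''$. Unless stated otherwise,
$\widetilde M=M$. Set
\begin{equation}\label{eq:pair}
L=\gamma^*\Theta_{\widetilde M},\quad P=UL,\quad\gen{Z,Z'}=\eta_{\widetilde M}(U^{-1}Z,Z'),
\quad\nabla=d+(\vv-\half)U^{-1}\Phi .
\end{equation}
This is the pull-back of Dubrovin's second metric and of its Levi-Civita connection. The
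algebra $L$ is the product of $\oo/(\partial_y\tilde g)$ and a factor coming from $M''$. Let
$h_i$ act by multiplication on the first factor and by zero on the second.

\begin{lemma}
These data form a self-dual pair for $F$.
\end{lemma}
\begin{proof}
Clearly $L$ is dual to $P$, and $L/P=\oo/(\tilde g,\partial_y\tilde g)=\mathcal A$. With
$\Psi=U^{-1}\Phi$, the equations \eqref{eq:saito} give
\[
d\Psi=-\Psi\wedge\vv\Psi,\qquad d(U^{-1})=U^{-1}(\vv-\half)\Psi-\Psi(\vv+\half)U^{-1}.
\]
So $\nabla$ is flat and preserves the form. They also give
\begin{equation}\label{eq:nablaP}
\nabla(UZ)=U\,dZ+\Phi(\vv+\half)Z,
\end{equation}
so $\nabla_xP\subset L$. By \eqref{eq:flow} we have $\Phi_{u_i}=-h_i\Phi_x$, and hence
$\xi_i(UZ)=U(\partial_{u_i}+h_i\partial_x)Z$. It remains to show that
\[
\kappa_{ij}=\partial_{u_i}h_j-\partial_{u_j}h_i+h_i\,\partial_xh_j-h_j\,\partial_xh_i
\]
vanishes. Since $d\Phi=0$, we have $\partial_{u_i}\Phi_x=-\partial_x(h_i\Phi_x)$ and
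$\partial_{u_i}(h_j\Phi_x)=\partial_{u_j}(h_i\Phi_x)$. Together these yield
$\kappa_{ij}\Phi_x=0$. On the first factor of $L$ the map $\Phi_x$ is generically invertible,
because its cokernel for $s=0$ is the Milnor algebra of $g$. On the second it becomes
invertible when $\gamma''(x)$ is moved for time $\epsilon x$ along the unit field of $M''$,
with $\epsilon\neq0$ small. Letting $\epsilon\ra0$, we get $\kappa_{ij}=0$.
\end{proof}

\section{The Gauss-Manin system}

Fix a self-dual pair. Its \emph{residue form} is
\[
(\phi,\psi)=\frac1{2\pi i}\oint\gen{\phi,\psi}\,dx,
\]
integrated around the zeros of $\Delta$. It induces a non-degenerate form on $L/P$, and
$\nabla_x$ is skew-adjoint for it. We define the (formal) \emph{Brieskorn lattice} and its
structure by
\begin{gather*}
\hG=\frac{L[[\theta]]}{(1-\theta\nabla_x)P[[\theta]]},\qquad
S([\phi],[\psi])=\sum_{k\geq0}\theta^k(\nabla_x^k\phi,\psi),\\
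\theta^2\hn_\theta[\phi]=[x\phi],\qquad
\theta\hn_{u_i}[\phi]=[\theta\nabla_{u_i}\phi-(1-\theta\nabla_x)h_i\phi]
\qquad(\phi,\psi\in L).
\end{gather*}
The \emph{Gauss-Manin system} is $\hG[\theta^{-1}]$. For curves, $\hG$ is the familiar
$\omega[[\theta]]/(\theta d-dF\wedge)\oo[[\theta]]$.

We next extend the pair to $\pp^1$. For small $s$ the zeros of $\Delta$ lie in a small disc.
The flat bundle on a surrounding annulus extends to the whole exterior of the disc, and we
give it a regular singularity at $x=\infty$. Let $K$ be the space of germs of meromorphic
sections at $\infty$ for $s=0$. By parallel transport along $\Sigma$, a
$\cc\{x^{-1}\}$-lattice $W\subset K$ extends $P$ and $L$ to vector bundles $P_W\subset L_W$ on
$\pp^1\times\Sigma$. Let $\bP_W\subset\bL_W$ be their global sections, which are finite
$\oo_\Sigma$-modules, and let $\bP\subset\bL$ be the unions over all $W$. Then
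$\bL/\bP=L/P$. The residue form is defined on $K$. If $W^\perp$ is the orthogonal of $W$ for
it, then $L_{W^\perp}$ is the Serre dual of $P_W$.

\begin{proposition}\label{prop:G}
$(\hG,\hn,S)$ is the completion of a triple $(G,\hn,S)$ as in Section~\ref{sec:prelim}, which
contains the classes of all elements of $\bL$ and induces $\star_t$ and $E_t$.
\end{proposition}
\begin{proof}
Choose $\ell_1,\dots,\ell_\mu\in\bL$ lifting a basis of $L/P$, and let $\pi$ be the projection
of $L$ onto their span along $P$. Their classes form a basis of $\hG$ over
$\oo_\Sigma[[\theta]]$, and
\[
[\phi]=\sum_{k\geq0}\theta^k\big[\pi(\nabla_x(1-\pi))^k\phi\big].
\]
If $W$ is large and stable under $x\nabla_x$, then $\nabla_x(1-\pi)$ is an endomorphism of the
finite module $\bL_W$. So the series converges for $\phi\in\bL$. Let $G$ be the span of the
$[\ell_a]$ over convergent series.

The operators $\xi_i'=\nabla_{u_i}+\nabla_xh_i$ are the formal adjoints of $-\xi_i$. Hence they
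preserve $L$ and commute. Also $\xi_i'\nabla_x=\nabla_x\xi_i$. Conjugation by $e^{x/\theta}$
turns $\xi_i'$, $\partial_\theta$ and $\nabla_x$ into $\hn_{u_i}$, $\hn_\theta$ and
$\nabla_x-\theta^{-1}$. Thus $\hn$ is well defined and flat. For $\phi\in\bL$ write
$h_i\phi=\psi+p$ with $\psi\in\bL$ and $p\in P$. Then
\[
\theta\hn_{u_i}[\phi]=[\theta(\nabla_{u_i}\phi+\nabla_x\psi)-\psi],
\]
and $\nabla_{u_i}\phi+\nabla_x\psi=\xi_i'\phi-\nabla_xp$ lies in $L$, hence in $\bL$. So $G$ is
stable under $\theta\hn_{u_i}$, and it is plainly stable under $\theta^2\hn_\theta$. Modulo
$\theta$ these operators are $-h_i$ and $x$.

The formula for $S$ makes sense on $P[\Delta^{-1}]$, where
$S((1-\theta\nabla_x)\phi,\psi)=(\phi,\psi)$. This shows that $S$ is well defined. As $h_i$ is
self-adjoint, it also gives the second line of \eqref{eq:S}. The first line holds because
$\nabla_x$ is skew-adjoint, and the third because $[\nabla_x^k,x]=k\nabla_x^{k-1}$. On $\bL$
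the sum defining $S$ is finite, since $\nabla_x$ lowers the order of the pole at $\infty$.
\end{proof}

In the hypersurface case, the restriction $\hG_0$ of $\hG$ to $s=0$ has a description which
does not involve $\eta_M$. Let
$\mathcal B=\Omega_y^n[[\sigma]]/(\sigma d_y-d_yg\wedge)\Omega_y^{n-1}[[\sigma]]$, where the
forms have coefficients in $\cc\{x,y\}$. On $\mathcal B[[\theta]]$ consider the operators
\[
\mathsf a=\sigma-\theta(\sigma\partial_x-\partial g/\partial x),\qquad
\mathsf b=\sigma^2\partial_\sigma+g-\tfrac{n-1}2\sigma .
\]

\begin{lemma}\label{lem:intrinsic}
Take any basis of $\mathcal B$ of the form \eqref{eq:saito2} with $\vv$ constant, and define
$L$, $P$, $\nabla_x$ from its matrices as in \eqref{eq:pair}. Then
$\hG_0\simeq\mathcal B[[\theta]]/(\im\mathsf a+\im\mathsf b)$, with $\theta^2\hn_\theta$
induced by $\theta^2\partial_\theta+x$.
\end{lemma}
\begin{proof}
Here $L$ is the $\cc\{x\}$-span of the basis. Since $\mathsf a\equiv\sigma$ modulo $\theta$,
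the cokernel of $\mathsf a$ is $L[[\theta]]$. The operator $\mathsf b$ acts on it because
$\mathsf b\mathsf a=\mathsf a(\mathsf b+\sigma)$. In this cokernel
$\sigma(1-\theta\partial_x)Z=-\theta\Phi_xZ$, so by \eqref{eq:nablaP}
\[
\mathsf b(1-\theta\partial_x)Z=U(1-\theta\partial_x)Z-\theta\Phi_x(\vv+\half)Z
=(1-\theta\nabla_x)(UZ).
\]
Finally, $1-\theta\partial_x$ is bijective on $L[[\theta]]$.
\end{proof}
Thus $\hG_0$ depends only on $g$. It does not change if the square of a new variable is added
to $g$. Nor does it change if $\mathcal B$ is enlarged by critical points with non-zero
critical value, since $\mathsf b$ is invertible on the new summands.

\subsection{Good bases}

For a lattice $W\subset K$ put $W^\circ=xW^\perp$.

\begin{definition}
The lattice $W$ is \emph{adapted} if
\begin{enumerate}
\item[(a)] $x^{-1}W\subset W^\circ\subset W$ and $\nabla_xW\subset W^\perp$;
\item[(b)] every global section of $P_W|_{s=0}$ extends to a $\nabla$-horizontal element of
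$P$.
\end{enumerate}
\end{definition}

In this subsection everything is restricted to $u=0$. Let $H'\subset H''$ be the images of
$\bL_{x^{-1}W}$ and $\bL_{W^\circ}$ in $H=L/P$.

\begin{proposition}\label{prop:good}
If $W$ is adapted, then $G|_{u=0}$ has a good basis such that $A_\infty H'=0$ and
$(A_\infty-1)H\subset H''$. For $\ell\in\bL_{W^\circ}$, the class $A_\infty\ell$ is represented
by a section congruent to $(1+x\nabla_x)\ell$ modulo $x^{-1}W$.
\end{proposition}
\begin{proof}
By (b) and semicontinuity, $h^0(P_{W'})$ is independent of $t$ for every lattice
$W'\subset W$. So the cohomology of $P_{W'}$ and of its Serre dual is free over $\oo_T$ and
commutes with base change. Also $\nabla_x\bP_W=0$. It follows that $\bP_{x^{-1}W}=0$, since
$p$ and $xp$ cannot both be horizontal unless $p=0$. By duality $H^1(L_W)=0$. Therefore
\[
\bL/(\bP+\bL_W)\simeq H^1(P_W)
\]
is free, and the residue form makes it dual to $\bL_{W^\perp}$. Let $\ell_a\in\bL$ lift a basis
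of it, and let $\phi_a\in\bL_{W^\perp}$ be the dual basis.

We define an $\oo_T$-linear map $D:\bL\ra\bL$ such that $R=\nabla_x-D$ takes values in
$W^\perp$ at infinity. Put $D=\nabla_x$ on $\bP$ and $D=0$ on $\bL_W$. These agree on $\bP_W$,
and $R$ has the required property by (a). The germ of $\nabla_x\ell_a$ at $\infty$ defines a
class in $H^1(L_{W^\perp})=\bP_W^*$. This class is zero, because
$(\nabla_x\ell_a,p)=-(\ell_a,\nabla_xp)=0$ for $p\in\bP_W$. So we can choose $D\ell_a\in\bL$
congruent to $\nabla_x\ell_a$ modulo $W^\perp$.

Consider the skew-symmetric form
\[
b(\ell,\ell')=(\ell,\nabla_x\ell')-(\ell,R\ell')+(R\ell,\ell').
\]
For $\ell\in\bP$ it equals $(\ell,D\ell')=0$, and for $\ell\in\bL_W$ it equals
$-(\ell,R\ell')=0$. After adding $\half\sum_cb(\ell_a,\ell_c)\phi_c$ to $D\ell_a$, we therefore
have $b=0$.

Now set
\[
\mathbf e(\ell)=[\ell-\theta D\ell]=[(1-\theta\nabla_x)\ell+\theta R\ell].
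\]
This vanishes on $\bP$, so it is a splitting $H\ra G|_{u=0}$. As
$\nabla_x^kW^\perp\subset W$ for all $k\geq0$, we find
\[
S(\mathbf e(\ell),\mathbf e(\ell'))=(\ell,\ell')+\theta\,b(\ell,\ell')
-\sum_{k\geq0}\theta^{k+2}(\nabla_x^kR\ell,R\ell')=(\ell,\ell').
\]
Let $Q=Dx-xD-1=xR-Rx$. The first expression shows that $Q$ preserves $\bL$. The second shows
that $Q\bP=0$ and $Q\bL\subset\bL_{W^\circ}$. In particular $DQ=0$, and so
\[
\theta^2\hn_\theta\,\mathbf e(\ell)=[x\ell-\theta xD\ell-\theta^2D\ell]
=\mathbf e(x\ell)+\theta\,\mathbf e(\ell+Q\ell).
\]
Thus $\mathbf e$ maps a basis of $H$ to a good basis, with $A_\infty=1+Q$. For $\ell\in\bL_W$
we have $(1+Q)\ell=D(x\ell)=(1+x\nabla_x)\ell-R(x\ell)$, and this is zero if $x\ell\in\bL_W$.
The remaining assertions follow.
\end{proof}

\begin{corollary}\label{cor:ss}
Let $W$ be adapted. Suppose that $x\nabla_x$ is semisimple on $\mathcal E=W^\circ/x^{-1}W$, and
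that its kernel there is spanned by horizontal sections in $\bP_{W^\circ}$. Then $A_\infty$ is
semisimple with eigenvalues independent of $t$, and a homogeneous primitive form exists.
\end{corollary}
\begin{proof}
The residue form is non-degenerate on $\mathcal E$ and pairs the eigenvalues $\beta$ and
$-1-\beta$ of $x\nabla_x$. Since $(\bL,\bP)=0$, the image of $\bL_{W^\circ}$ has no component
of eigenvalue $-1$. The component of eigenvalue $0$ disappears modulo $\bP$. So $A_\infty$ is
semisimple on $H''/H'$, with constant eigenvalues different from $0$ and $1$. It is $0$ on $H'$
and $1$ on $H/H''$, so it is annihilated by a constant polynomial with simple roots. As
$\mathcal A$ is local, one of the eigencomponents of a generator is a generator.
\end{proof}

\subsection{Curves and their spectral numbers}

Let $X$ be a curve with delta invariant $\delta$, and let $d_1,\dots,d_r$ be the degrees of $f$
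on its branches.

\begin{theorem}\label{thm:curves}
Let $X$ be a reduced singular Gorenstein curve, $f$ a function non-constant on each branch,
and $\mathcal X\ra T$ any flat deformation, with fibres $X_t$. There is a generator $\zeta$ of
the relative dualising module of $\mathcal X\times B$ such that, for every small $t$,
\begin{equation}\label{eq:metric}
\eta_t(\partial_{u_i},\partial_{u_j})=\frac1{2\pi i}\int_{\partial X_t}
\frac{\partial F}{\partial u_i}\frac{\partial F}{\partial u_j}\frac{\zeta^2}{dF}
\end{equation}
is a conformal Frobenius metric on $(B,\star_t,E_t)$, with $\Lie_{E_t}\eta_t=\eta_t$. The
covariant derivative of $E_t$ is semisimple, with eigenvalues
\begin{equation}\label{eq:spectrum}
0\ \ (\delta\text{ times}),\qquad 1\ \ (\delta\text{ times}),\qquad
j/d_i\ \ (1\leq i\leq r,\ 0<j<d_i).
\end{equation}
For $t=0$ this Frobenius manifold is nowhere semisimple.
\end{theorem}
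\begin{proof}
We use the pair of Section~\ref{sec:curvepair}. Choose coordinates $z_i$ on the components of
$\widetilde X$ with $f=z_i^{d_i}$. Then $K=\bigoplus_i\cc\{z_i^{-1}\}[z_i]$. Let $W$ consist of
the germs bounded at infinity, so that $W^\circ$ consists of those vanishing there. Condition
(a) is clear. A global section of $P_W|_{s=0}$ is constant on each branch. It is therefore
constant, as $\oo_X$ is local. So $W$ is adapted and $\bP_{W^\circ}=0$.

The space $\mathcal E$ has the basis $z_i^{-j}$, $0<j<d_i$, and Corollary~\ref{cor:ss} applies.
By duality $H^1(L_{x^{-1}W})=0$, so each fibre of $H''/H'$ is all of $\mathcal E$. This gives
the eigenvalues $1-j/d_i$ of $A_\infty$. The chain
$\oo_Xdf\subset\oo_{\widetilde X}df\subset\omega_{\widetilde X}\subset\omega_X$ shows that
$\mu=2\delta+\sum(d_i-1)$. Since $A_\infty+A_\infty^*=1$, the eigenvalues $0$ and $1$ both have
multiplicity $\delta$.

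Take a generator of $\omega_X$ and let $\zeta_0$ be its polar part in the coordinates $z_i$.
The difference lies in $\omega_{\widetilde X}\subset\mx\,\omega_X$, so $\zeta_0$ is again a
generator. Moreover $\zeta_0/dx$ is a global section of $L_{x^{-1}W}|_{s=0}$. It extends over
$T$, and its class is annihilated by $A_\infty$. We conclude by Proposition~\ref{prop:frob}
with $\lambda=0$.
\end{proof}

\begin{remark}\label{rem:cusp}
The eigenvalues of $A_\infty$ lie in $[0,1]$, so $A_0$ raises them by at most $1$. The good
basis is therefore compatible with the $V$-filtration at $\theta=\infty$, and
\eqref{eq:spectrum} is the spectrum of $f$ on $X_t$ in the sense of \cite{deGre06}. Its
independence of $t$ is obtained there in the quasi-homogeneous plane case.

In that paper \eqref{eq:metric} is written with $\zeta=dx\wedge dy/dg$. However, $\zeta$ must
in general depend on $u$. For $g=x^3+y^2$ and $F=x+u_1x^2+u_2x+u_3$, the form $dx/2y$ gives
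$\eta_0(e,e)=-2u_1^2/(1+u_2)^3$, whereas $\eta(e,e)$ is constant for a Frobenius metric.
\end{remark}

\subsection{Higher dimensions}

\begin{theorem}\label{thm:icis}
Let $X$ be a singular isolated complete intersection singularity of dimension $n\geq2$, and
let $f$ have an isolated singularity on $X$. The following are equivalent:
\begin{enumerate}
\item $(B,\star_0)$ has a Frobenius metric;
\item $\oo_X/J_f$ is Gorenstein;
\item $f^{-1}(0)$ is a hypersurface singularity.
\end{enumerate}
If they hold, then for any deformation $\mathcal X\ra T$ there are Frobenius metrics $\eta_t$
on $(B,\star_t)$ depending holomorphically on $t$. If moreover $n\leq3$, or if $X$ and $f$ are
quasi-homogeneous for the same positive weights, then there is a homogeneous primitive form,
and $\eta_t$ can be chosen conformal for $E_t$.
\end{theorem}
\begin{proof}
A Frobenius algebra is Gorenstein, so 1 implies 2. Conditions 2 and 3 are equivalent by
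Proposition~\ref{prop:type}. Under 3, the metrics $\eta_t$ are given by
Propositions~\ref{prop:G} and \ref{prop:frob}. The last assertion is the content of the next
two propositions.
\end{proof}

\begin{proposition}
In the quasi-homogeneous hypersurface case there is a homogeneous primitive form.
\end{proposition}
\begin{proof}
Let $x$ have degree $1$ and $g$ degree $q$, and restrict to $s=0$. Euler's relation gives
$qU=x\Phi_x$. Hence $P\subset xL$ and $x\nabla_x=x\partial_x+q(\vv-\half)$. So $x\nabla_x$ is a
grading of the $\cc[x]$-span of the flat frame, and $\gen{-,-}$ is homogeneous.

This graded module is an orthogonal sum of pieces of two kinds, with homogeneous bases:
\begin{itemize}
\item lines with $\gen{\varepsilon,\varepsilon}=x^{-m}$;
\item planes with $\varepsilon,\varepsilon'$ isotropic and
$\gen{\varepsilon,\varepsilon'}=x^{-m}$.
\end{itemize}
Indeed, let $m$ be the order of the pole of the form. If there is no such line for this $m$,
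there are homogeneous $\varepsilon,\varepsilon'$ with $\gen{\varepsilon,\varepsilon'}=x^{-m}$
and $\deg\varepsilon<\deg\varepsilon'$. Then $\varepsilon$ is isotropic by the choice of $m$,
and so is $\varepsilon'-\half x^m\gen{\varepsilon',\varepsilon'}\varepsilon$. We split off the
line or plane and use induction. On each piece $P=x^mL$, with $m\geq1$.

Let $W$ be generated by $x^{\lfloor m/2\rfloor}\varepsilon$ on a line, and by
$x^{m-1}\varepsilon$ and $\varepsilon'$ on a plane. On a line with $m$ even, the generator is
horizontal and $W^\perp=x^{-2}W$. On the other pieces $W^\perp=x^{-1}W$. This gives (a).
Condition (b) holds because $P_W|_{s=0}$ has no sections.

One of the basis vectors is a unit of the local algebra $L$. Exchanging $\varepsilon$ and
$\varepsilon'$ before defining $W$ if necessary, we may call it $\varepsilon$. Its piece has
$m\geq2$. Otherwise $x\varepsilon\in P=x(\partial g/\partial x)L$, so $\partial g/\partial x$
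would be a unit and $X$ would be smooth. Hence $\varepsilon$ is a global section of
$L_{x^{-1}W}|_{s=0}$. It extends over $T$ to a generator annihilated by $A_\infty$.
\end{proof}

We need some notation for the case in which $\nabla|_{s=0}$ is regular at $x=0$ with rational
exponents. Let $K_\beta$ be the generalised $\beta$-eigenspace of $x\nabla_x$ on sections over
$\cc^*$, and put $N=x\nabla_x-\beta$ on it. A germ at $0$ has an expansion
$\phi=\sum\phi_\beta$ with $\phi_\beta\in K_\beta$, which is finite for $\phi\in\bL$. The form
$\gen{-,-}$ is a perfect pairing $K_\beta\times K_{-\beta}\ra\cc$. We write
$\gr_\beta P\subset K_\beta$ for the space of leading terms of order $\beta$ of $P|_{s=0}$.

\begin{proposition}
In the hypersurface case with $n\leq3$ there is a homogeneous primitive form.
\end{proposition}
\begin{proof}
Adding a square to $\tilde g$ does not change $\mathcal A$, so we may assume $n=3$.

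\smallskip\noindent\emph{Step 1: globalisation.}
Let $H_0=\Omega^3/(dg_0\wedge d\Omega^1+g_0\Omega^3)$. Choose $k$ such that $g_0$ is
$k$-determined, $\mx^k$ lies in its Jacobian ideal, and $\mx^k\Omega^3$ maps to zero in $H_0$.
The last condition holds for large $k$ by \cite[\S3]{Bri70}. Take pairwise coprime integers
$a_1,a_2,a_3>k+3$. By Bertini's theorem, for generic $c_i$ the zero set of
$j^kg_0+\sum c_iy_i^{a_i}$ is smooth off the origin. By determinacy and versality, after a
change of the coordinates $y$ depending on $x$ we have
\[
g=y_1^{a_1}+y_2^{a_2}+y_3^{a_3}+g_1(x,y),\qquad\deg_yg_1\leq k,
\]
and the affine surface $Y_x=\{g(x,\cdot)=0\}$ is singular only for $x=0$, at the origin.
Rescaling $g$ and the $y_i$, we make $g_1$ as small as we like.

Then $g$ is an arc in the base $\widetilde M$ of the miniversal unfolding $\mathsf g$ of
$\sum y_i^{a_i}$, and for $x\neq0$ the surface $Y_x$ retracts onto a Milnor fibre of this
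singularity. At the initial point of the arc, $\widetilde M$ splits according to the critical
points as a product $M\times M''$ (\cite[Th.~2.11 and \S5.1]{Her02}). By versality, the first
component of the arc extends to a map $\gamma'$ inducing $\tilde g$. Let $\gamma''$ be the
second component, and take the pair \eqref{eq:pair}.

\smallskip\noindent\emph{Step 2: $P$ consists of differential forms.}
Let $\varpi$ be the basis \eqref{eq:saito2} for $\mathsf g$, written as a row. On the level
$\mathsf g=0$ it is a basis of the module of cohomology classes of relative holomorphic
$2$-forms. Indeed, this module is free \cite{Gre75}, and at the origin of $\widetilde M$ the
operators $\mathsf g$ and $\sigma$ have the same image. Apply $\sigma^{-1}$ to
$\mathsf g\varpi=\varpi U+\sigma\varpi(\vv+\frac32)$ and restrict to $\mathsf g=0$. This gives
$\sigma^{-1}\varpi=-\varpi(\vv+\half)U^{-1}$, so the Gauss-Manin derivative of $\varpi$ is
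$\varpi(\vv+\half)U^{-1}\Phi$.

No spectral number $\sum m_i/a_i$, $0<m_i<a_i$, is an integer. Hence $\vv+\half$ is invertible
and the intersection form is non-degenerate. By \eqref{eq:nablaP}, the map
$UZ\mapsto\varpi(\vv+\half)Z$ identifies $(P,\nabla)$ with the classes of relative holomorphic
$2$-forms and their Gauss-Manin connection. The vanishing cycles of $\sum y_i^{a_i}$ span the
homology and form a single orbit up to sign \cite[Ch.~7]{Loo84}, so its monodromy
representation is irreducible. Therefore $\gen{-,-}$ is a constant multiple of the cup product.

Let $X_x\subset Y_x$ be the Milnor fibre of $f$ on $X$. Let $\Lambda$ be the kernel of
$H^2(Y_x)\ra H^2(X_x)$, which is also the image of $H^2(Y_0)$. Over a small neighbourhood of
$\gamma(0)$, the total space $\{\mathsf g=0\}$ is a Stein manifold homotopy equivalent to
$Y_0$. The elements of $\Lambda$ are thus classes of closed holomorphic forms on it. So they
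are horizontal elements of $P$, over all of $\Sigma$.

From now on $s=0$. Compactify the $Y_x$ in weighted projective space. The family is locally
trivial at infinity, where it can be resolved simultaneously. We get a projective family
$\overline Y$ over a disc, smooth except at the origin. By \cite{Ste77}, $H^2(Y_x)$ is the
orthogonal complement of the boundary classes in $H^2(\overline Y_x)$, and $y^mdy/dg$ is
holomorphic on $\overline Y_x$ when $\sum(m_i+1)/a_i<1$. This applies whenever $|m|\leq k$. Let
$\mathcal F\subset P$ consist of the global sections of the relative dualising sheaf of
$\overline Y$. We claim that
\begin{equation}\label{eq:PF}
P=\mathcal F+\cc\{x\}\Lambda .
\end{equation}
The local module $\omega_{X/\cc}/d\Omega^1_{X/\cc}$ is finite over $\cc\{x\}$ \cite{Gre75}, with
fibre $H_0$. By the choice of $k$, the module $\mathcal F$ maps onto it. So modulo
$\mathcal F$, an element of $P$ is represented by a form which is relatively exact near the
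origin. Subtracting the differential of a cut-off primitive, we obtain a smooth family of
closed forms vanishing near the origin. Its class is a bounded holomorphic function of $x$
with values in $\Lambda$, which proves \eqref{eq:PF}.

\smallskip\noindent\emph{Step 3: leading terms.}
The groups $H^2(Y_x)$, $x\neq0$, form a polarised variation of Hodge structure of weight $2$.
We identify $K_\beta$ with $K_{\beta+1}$ by multiplication by $x$, and with a generalised
eigenspace of the monodromy on the limit mixed Hodge structure \cite{Sch73}. Deligne's
splitting $I^p=\bigoplus_qI^{p,q}$ gives $K_\beta=I^2\oplus I^1\oplus I^0$, with the following
properties:
\begin{itemize}
\item $NI^p\subset I^{p-1}$, and $\gen{I^p,I^{p'}}=0$ unless $p+p'=2$;
\item $I^2$ is the space of leading terms of meromorphic sections of the Hodge bundle $F^2$;
\item $\Lambda\subset K_0$ is compatible with the splitting, because specialisation is a
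morphism of mixed Hodge structures \cite{Ste76}.
\end{itemize}
Write $I^{\leq1}=I^1\oplus I^0$. For subspaces of the $K_\beta$, the symbol $\perp$ will refer
to $\gen{-,-}$. From \eqref{eq:PF} we get
\begin{equation}\label{eq:upper}
\gr_\beta P\subset I^2\quad(\beta<0),\qquad\gr_0P\subset I^2+\Lambda .
\end{equation}
In the other direction we claim that
\begin{equation}\label{eq:lower}
\gr_\beta P=I^2\quad(-1<\beta<0),\qquad\gr_{-1}P\supset I^2\cap\Lambda^\perp .
\end{equation}
Let $\phi$ be a section of $F^2$ with leading term $v\in K_\beta$, where $-1<\beta\leq0$. Then
$\int_{Y_x}\phi\wedge\bar\phi=O(|x|^{2\beta-\epsilon})$ for every $\epsilon>0$. So
$\phi\wedge dx$ is square integrable, and $\phi\in\mathcal F$. This gives the first claim.

If $\beta=0$, the same estimate shows that $\phi\wedge dx/x$ has at most simple poles on a log
resolution of $(\overline Y,\overline Y_0)$. Its residue $\phi|_{Y_0}$ is thus a logarithmic
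form on $Y_0\setminus\{0\}$. The class of this form is the restriction of $v$ to
$Y_x\setminus X_x\simeq Y_0\setminus\{0\}$. It vanishes if $v\in\Lambda^\perp$, since $v$ then
comes from $H^2_c(X_x)$. Logarithmic forms inject into cohomology \cite[3.2.13]{Del71}. Hence
$\phi|_{Y_0}=0$ and $\phi/x\in\mathcal F$, which gives the second claim.

\smallskip\noindent\emph{Step 4: the lattice.}
For $\beta<0$, the spaces $\gr_\beta P\subset I^2$ increase along each class modulo $\zz$, and
vanish for $\beta\ll0$. So we can choose complements $W_\beta$ of $\gr_\beta P$ in $K_\beta$
with $I^{\leq1}\subset W_\beta\subset W_{\beta-1}$. Put $W_0=I^{\leq1}$, and
$W_\beta=(W_{-\beta})^\perp\subset I^0$ for $\beta>0$. These subspaces are stable under $N$, and
they are the graded pieces of a lattice $W\subset K$. The pieces of $W^\circ$ are the same,
except that $W_0^\circ=I^0$. As $NW_0\subset I^0$, condition (a) holds.

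Let $p$ be a global section of $P_W$, with leading term
$p_\beta\in\gr_\beta P\cap W_\beta$ at $x=0$. By construction $\beta\geq0$. If $\beta=0$, then
$p_0\in(I^2+\Lambda)\cap I^{\leq1}\subset\Lambda$ by \eqref{eq:upper}, and we subtract $p_0$ from
$p$. Suppose that $\beta>0$, and let $p'\in P$ have order $-\beta$. The function
$\gen{p,\nabla_xp'}$ is holomorphic. Since $Np_\beta=0$, its coefficient of $x^{-1}$ is
$-\beta\gen{p_\beta,p'_{-\beta}}$. So $p_\beta$ is orthogonal to
$\gr_{-\beta}P+W_{-\beta}=K_{-\beta}$, and hence is zero. All global sections therefore lie in
$\Lambda$, which proves (b).

Finally, $\mathcal E$ is the sum of the spaces $W_\beta^\circ/W_{\beta+1}$, and $N$ vanishes on
each of them. For $\beta\leq-1$ this is because $I^{\leq1}\subset W_{\beta+1}$, and for
$\beta\geq0$ because $W_\beta^\circ\subset I^0$. For $-1<\beta<0$ the quotient is
$I^{\leq1}/I^0$ by \eqref{eq:lower}. So $x\nabla_x$ is semisimple on $\mathcal E$, with kernel
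$I^0/W_1$. This kernel is spanned by $I^0\cap\Lambda$, because by \eqref{eq:lower}
\[
\big((I^0\cap\Lambda)+W_1\big)^\perp=\big(I^{\leq1}\oplus(I^2\cap\Lambda^\perp)\big)\cap W_{-1}
=I^{\leq1}.
\]
Corollary~\ref{cor:ss} completes the proof.
\end{proof}

\section{An example: a linear function on a fourfold}

We now show that the bound $n\leq3$ for the existence of homogeneous primitive forms is sharp.
The obstruction is of the same kind as in the classical counterexamples to Birkhoff's problem
\cite{Mas59}.

\begin{theorem}\label{thm:example}
Let $f=x$ on the hypersurface defined by
\[
g=y^{16}+2xy^8+x^5+z_1^8+z_2^8+z_3^8,
\]
or by $g$ plus a sum of squares of new variables. Then $\hG_0$ has no basis in which the matrix
of $\theta^2\hn_\theta$ is $A_0+\theta A_\infty$. In particular there is no homogeneous
primitive form.
\end{theorem}
\begin{proof}
Both $g$ and $g|_{x=0}$ have an isolated critical point at the origin. By
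Lemma~\ref{lem:intrinsic} we may take $n=4$ and use any basis of $\mathcal B$ of the form
\eqref{eq:saito2}.

\smallskip\noindent{\bf The connection.}
The forms $y^{j-1}z_1^{k_1-1}z_2^{k_2-1}z_3^{k_3-1}dy\wedge dz$, with $0<j<16$ and $0<k_l<8$,
are a basis of $\mathcal B$. Let $\varepsilon$ be one of them with $j\leq8$. Put $w=y^8$,
$a=j/8$ and $\kappa=\sum k_l/8$. For $i\geq0$ we have in $\mathcal B$
\[
2(w+x)w^{i+1}\varepsilon=\sigma(a+i)w^i\varepsilon,\qquad
(z_1^8+z_2^8+z_3^8)w^i\varepsilon=\sigma\kappa w^i\varepsilon .
\]
If $j=8$, then also $(w+x)\varepsilon=0$, and $\varepsilon$ spans a block of rank one with
$U=x^5-x^2$. If $j<8$, the relations show that $\varepsilon$ and $(w+ax)\varepsilon$ span a
block of the form \eqref{eq:saito2}. With $r=x^3$ and $v=a/2+\kappa-2$, its matrices are
\[
\vv=\begin{pmatrix}v&0\\0&v+\half\end{pmatrix},\quad
U=x^{2-2\vv}(r-\Pi)x^{2\vv},\quad x\Phi_x=2U+3x^5,\quad
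\Pi=\begin{pmatrix}a&a^2-a\\-1&1-a\end{pmatrix}.
\]
Here $\Pi$ is a projector of rank one. The horizontal sections of \eqref{eq:pair} in this block
are $Z=x^{1-2\vv}Y(r)$, where
\begin{equation}\label{eq:hyper}
\frac{dY}{dr}=(\vv-\half)\Big(\frac{\Pi}{1-r}-\frac{1-\Pi}{r}\Big)Y .
\end{equation}
The exponents at $r=0$ are $0$ and $\frac52-a-\kappa$. In particular $\nabla$ is regular, and
$N^2=0$. Put $\alpha=33/8$.

\smallskip\noindent{\bf Claim 1:} $NK_\alpha\subset P$.
Consider a block on which $N\neq0$. The coefficient of the logarithm is the solution $Y_0$ of
\eqref{eq:hyper} with the larger exponent, and it is holomorphic. So
$(\vv-\half)(1-\Pi)Y_0(0)=0$. The image of $1-\Pi$ is spanned by ${}^t(1-a,1)$, which
$\vv-\half$ does not annihilate. Hence $(1-\Pi)Y_0(0)=0$, and $(r-\Pi)^{-1}Y_0$ is holomorphic.
The block contributes to $NK_\alpha$ only if $\alpha-2v\in\zz$, and then it contributes the
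multiples of $p=x^{\alpha+1-2\vv}Y_0$. As $v\leq17/16$, the vector
$U^{-1}p=x^{\alpha-1-2\vv}(r-\Pi)^{-1}Y_0$ is holomorphic. So $p\in P$.

\smallskip\noindent{\bf Claim 2:} there is a multivalued horizontal linear form $\chi$ with
$\chi(L)\subset x^\alpha\cc\{x\}$, which is non-zero on $K_\alpha$ and zero on
$K_\alpha\cap\ker N$.
Take the block with $j=k_1=k_2=k_3=7$. Here $v=17/16$, the exponents are $0$ and $-1$, and
$\vv-\half$ has the eigenvalues $9/16$ and $17/16$. A solution $r^{-1}b_0+b_1+\cdots$ of
\eqref{eq:hyper} without logarithm would satisfy
\[
b_0=(\vv-\half)(1-\Pi)b_0,\qquad\Pi b_0=(1-\Pi)b_1 .
\]
Then $\Pi b_0=0$ and $(\vv-\half)b_0=b_0$, so $b_0=0$. Thus $N\neq0$ on this block. Let $Y_1$ be
a second solution. Define $\chi$ to be zero on the other blocks, and on this one
\[
\chi(Z)=\det(Y_0,x^{2\vv-1}Z)/\det(Y_0,Y_1).
\]
The denominator is $r^{-1}$ times a unit, and $3+(2v-1)=\alpha$. This proves the claim.

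\smallskip\noindent{\bf The Laplace transform.}
Let $\mathbf G=\hG_0[\theta^{-1}]$, and let $\mathbf G_\beta$ be the generalised
$\beta$-eigenspace of $\theta\hn_\theta$, whose nilpotent part we also call $N$. For
$\beta\gg0$ and $p\in K_\beta\subset P$ we have $\theta\hn_\theta[p]=[(\beta+1+N)p]$. These
classes span a regular subconnection, which contains the classes of $x^kL$ for large $k$. In
the quotient, the generators $[\phi]$ are annihilated by
\[
(\theta^2\hn_\theta)^k=\theta^k\prod_{i=0}^{k-1}(\theta\hn_\theta+i).
\]
So the quotient is regular with integer exponents. Hence $\mathbf G$ is regular, and
$\mathbf G_\alpha=\theta^{-i-1}[K_{\alpha+i}]$ for $i\gg0$.

Define $\mathcal L:\mathbf G\ra K_\alpha$ by the finite sum
\[
\mathcal L\Big(\sum_i\theta^i[\phi_i]\Big)
=\sum_i\Gamma(\alpha-i+N)\,x^{i+1}(\phi_i)_{\alpha-i-1}.
\]
By the functional equation of $\Gamma$, this map is well defined and carries
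$\theta\hn_\theta$ to $\alpha+N$. It vanishes on $\mathbf G_\beta$ for $\beta\neq\alpha$, and the
description of $\mathbf G_\alpha$ shows that it is bijective there. For $p\in NK_\alpha$,
Claim~1 shows that $\theta^{-1}[p]=[\nabla_xp]$ lies in $\hG_0\cap\mathbf G_\alpha$. Its image
under $\mathcal L$ is $\Gamma(\alpha+1)p$. Therefore $N\mathbf G_\alpha\subset\hG_0$. By Claim~2,
the linear form $\chi\mathcal L$ is non-zero, and it vanishes on $\hG_0$ and on
$\mathbf G_\alpha\cap\ker N$.

\smallskip\noindent{\bf Conclusion.}
Suppose that a basis as in the statement exists, and let $V$ be its $\cc$-span. The connection
$V[\theta,\theta^{-1}]$ is regular at $0$ and at $\infty$, so it is the direct sum of the
$\mathbf G_\beta$. The subspace $\mathcal U=\theta^{-1}V[\theta^{-1}]$ is stable under
$\theta\hn_\theta$, so it is the sum of its intersections with them. Moreover
$\mathbf G=\hG_0\oplus\mathcal U$. Thus
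$N(\mathcal U\cap\mathbf G_\alpha)\subset\mathcal U\cap\hG_0=0$. It follows that
$\chi\mathcal L$ vanishes on $\mathcal U$, and hence on $\mathbf G$. This is a contradiction.
\end{proof}

\end{document}
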